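\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\ppi}{\boldsymbol\pi}
\newcommand{\Per}{{\rm Per}}
\renewcommand{\d}{{\mathrm d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Sobolev, BV and perimeter extensions by a single cut-off]{Sobolev, BV and perimeter extensions\\ by a single cut-off argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

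\begin{abstract}
We give a short proof of the theorem of Caputo, Koivu and Rajala that compares strong perimeter extension, strong BV extension and two kinds of $W^{1,1}$-extension for open subsets of a general metric measure space. All the extensions of functions come from one criterion, which is proved with a Lipschitz cut-off and a geometric series. The proof also shows that none of the implications increases the optimal extension constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the extension of $BV$-functions, $W^{1,1}$-functions and sets of finite perimeter from an open subset $\Omega$ of a metric measure space $(\X,\sfd,\mm)$. Here $(\X,\sfd)$ is complete and separable, and the Borel measure $\mm$ gives finite mass to bounded sets. We assume neither doubling nor a Poincar\'e inequality. The question is whether extendability of one of these classes, with control of the norm, forces extendability of another. Extension operators need not be linear.

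In $\mathbb R^n$, Burago and Maz'ya \cite{BM} reduced the extension of $BV$-functions to that of sets. Baldi and Montefalcone \cite{BMF} did the same in doubling spaces with a Poincar\'e inequality. Every Euclidean $W^{1,1}$-extension domain is a $BV$-extension domain \cite[Lemma 2.4]{KMS}, while the slit disk shows that the converse is false. Garc\'ia-Bravo and Rajala \cite[Thm.\ 1.3]{GR} found the missing condition for bounded domains: the $BV$-extension must be \emph{strong}, which means that its variation measure vanishes on $\partial\Omega$.

Caputo, Koivu and Rajala \cite{CKR} carried this result to general metric measure spaces. There one has to distinguish the space $W^{1,1}$, defined by test plans, from the space $W^{1,1}_w$ of $BV$-functions with absolutely continuous variation. They compare the following properties, whose definitions are recalled in Section \ref{sec:ext}.
\begin{itemize}
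\item (s-Per): sets of finite perimeter in $\Omega$ have strong extensions, with control of the full norm.
\item (s-BV): $\Omega$ is a strong $BV$-extension set.
\item ($W^{1,1}$): $\Omega$ is a $W^{1,1}$-extension set.
\item ($W^{1,1}_w$): $\Omega$ is a $W^{1,1}_w$-extension set.
\end{itemize}
Their main result consists of the next two statements, which are formulated in \cite{CKR} for bounded $\Omega$.

\begin{theorem}[Caputo, Koivu and Rajala {\cite[Thm.\ 1.5]{CKR}}]\label{thm:zero}
If $\Omega\subset\X$ is open and $\mm(\partial\Omega)=0$, then
\[
\textup{(s-Per)}\iff\textup{(s-BV)}\iff(W^{1,1})\iff(W^{1,1}_w).
\]
\end{theorem}

\begin{theorem}[Caputo, Koivu and Rajala {\cite[Thm.\ 1.6]{CKR}}]\label{thm:general}
For every open $\Omega\subset\X$,
\[
\textup{(s-Per)}\iff\textup{(s-BV)}\implies(W^{1,1})\implies(W^{1,1}_w).
\]
\end{theorem}

We give a simpler proof of both theorems. It shows in addition that the infimum of the admissible extension constants does not increase along any of the arrows. In particular, the four infima agree when $\mm(\partial\Omega)=0$.

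The proof in \cite{CKR}, the only one we know in this generality, rests on three constructions. The first passes from sets to functions \cite[Prop.\ 3.6]{CKR}. It uses a reduction to bounded functions, weak compactness, Mazur's lemma, and an Egorov-type selection of levels that keeps the variation of the limit off $\partial\Omega$. The second is a smoothing operator that preserves boundary values, built from a partition of unity on infinitely many strips \cite[Prop.\ 4.1]{CKR}. The third glues Sobolev functions across $\partial\Omega$ by studying $BV$-functions along curves \cite[Lemma 4.4]{CKR}. The last two are also used in the later work \cite{CKLR} on closed sets.

We replace all three by Proposition \ref{prop:criterion}. It says that, to extend every $u$, it is enough to find globally defined functions $F_n$ of controlled norm that converge to $u$ \emph{strictly} in $\Omega$, that is, in $L^1$ and in energy. The sequence need not converge outside $\Omega$. The reason is that strict convergence leaves little energy in a thin inner collar of $\partial\Omega$. Hence, for a cut-off $\eta$ supported inside $\Omega$ and one large $n$, the function
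\[
\eta u+(1-\eta)F_n
\]
extends $u$ up to an error that is small \emph{in norm}. Near $\partial\Omega$ this function is just $F_n$, so there is nothing to check on the boundary. We then treat the error in the same way and sum. Each implication comes down to a choice of $F_n$:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
Implication & $F_n$\\ \hline
(s-Per) $\Rightarrow$ (s-BV) & Riemann sums of extended level sets of $u$\\
(s-BV) $\Rightarrow(W^{1,1})$ & locally Lipschitz approximations of an extension of $u$\\
$(W^{1,1})\Rightarrow(W^{1,1}_w)\Rightarrow$ (s-BV) & extensions of locally Lipschitz approximations of $u$
\end{tabular}
\end{center}
Only the last arrow needs $\mm(\partial\Omega)=0$.

The ingredients are classical. The collar estimate is the one behind the continuity of the Euclidean $BV$ trace under strict convergence \cite[Thm.\ 3.88]{AFP}, and the iteration comes from the proof of the open mapping theorem. The use of level sets goes back to \cite{BM}, and the sums we use are a variant of those in \cite{GR,CKR}. The implication (s-BV) $\Rightarrow$ (s-Per) is proved as in \cite{CKR}. Extending regular approximations of a $BV$-function is the idea of \cite[Lemma 2.4]{KMS}. Our contribution is the criterion, and the observation that it makes the three constructions above unnecessary.

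\section{Preliminaries and notations}

The letters $U,V$ denote open subsets of $\X$, and Lebesgue spaces are taken with respect to $\mm$. For a locally Lipschitz function $f$ we write $\lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$, with value $0$ at isolated points.

This section contains only standard material. We quote the existence of the variation measure and of minimal weak upper gradients, the coarea formula, and the inclusion of $W^{1,1}(\X)$ in $BV(\X)$. All of these are background results in \cite{CKR} as well.

\subsection{BV functions and sets of finite perimeter}

For $u\in L^1_{\rm loc}(U)$ and $V\subset U$, let
\[
|Du|(V)=\inf\Big\{\liminf_n\int_V\lip f_n\,\d\mm:\ f_n\in{\rm Lip}_{\rm loc}(V),\ f_n\to u\text{ in }L^1_{\rm loc}(V)\Big\}.
\]
This set function extends to a Borel measure on $U$. For $u\in L^1(U)$, so does its variant defined with convergence in $L^1(V)$; see \cite[Thm.\ 3.4]{Mir} and \cite{AD}. The two variants agree, because for a sequence converging in $L^1_{\rm loc}(V)$ the set $V$ is an increasing union of open sets on which the convergence is in $L^1$.

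The space $BV(U)$ consists of the $u\in L^1(U)$ for which $\|u\|_{BV(U)}=\|u\|_{L^1(U)}+|Du|(U)$ is finite. The perimeter measure of a set $E$ is $P(E,\cdot)=|D\chi_E|$. By diagonal arguments,
\begin{equation}\label{eq:lsc}
u_n\to u\text{ in }L^1(V)\quad\implies\quad|Du|(V)\le\liminf_n|Du_n|(V),
\end{equation}
and for each $u\in BV(U)$ there are $f_n\in{\rm Lip}_{\rm loc}(U)$ with $f_n,\lip f_n\in L^1(U)$ such that
\begin{equation}\label{eq:approx}
f_n\to u\text{ in }L^1(U),\qquad\int_U\lip f_n\,\d\mm\to|Du|(U).
\end{equation}

The coarea formula (\cite[Prop.\ 4.2]{Mir}; see \cite{AD} for general spaces) states that
\begin{equation}\label{eq:coarea}
|Du|(B)=\int_{\mathbb R}P(\{u>t\},B)\,\d t\qquad\text{for }u\in BV(U)\text{ and Borel }B\subset U,
\end{equation}
the integrand being measurable. Splitting the integral at $t=0$ gives $|Du|=|Du^+|+|Du^-|$. Together with Cavalieri's principle, this yields
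\begin{equation}\label{eq:layer}
\|u\|_{BV(U)}=\|u^+\|_{BV(U)}+\|u^-\|_{BV(U)},\qquad
\|u^+\|_{BV(U)}=\int_0^\infty\|\chi_{\{u>t\}}\|_{BV(U)}\,\d t.
\end{equation}

\subsection{Sobolev functions}

The space $W^{1,1}_w(U)=\{u\in BV(U):|Du|\ll\mm\}$ carries the $BV$-norm.

A \emph{test plan} on $U$ (an $\infty$-test plan in \cite{AD,CKR}) is a Borel probability measure $\ppi$ on $C([0,1],U)$ with the following property: for some $M<\infty$, it is concentrated on $M$-Lipschitz curves, and for every $t$ the law of $\gamma_t$ under $\ppi$ is at most $M\mm$. A function $0\le G\in L^1(U)$ is a \emph{weak upper gradient} of $u\in L^1(U)$ in $U$ if, for all test plans $\ppi$ on $U$,
\[
|u(\gamma_1)-u(\gamma_0)|\le\int_\gamma G:=\int_0^1G(\gamma_t)|\dot\gamma_t|\,\d t\qquad\text{for $\ppi$-a.e.\ }\gamma.
\]
This does not depend on the Borel representatives of $u$ and $G$. If such a $G$ exists, we write $u\in W^{1,1}(U)$. There is then an $\mm$-a.e.\ smallest one, denoted by $g_u$, and $\|u\|_{W^{1,1}(U)}=\|u\|_{L^1(U)}+\|g_u\|_{L^1(U)}$.

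If $f$ is locally Lipschitz and $f,\lip f\in L^1(U)$, then $f\in W^{1,1}(U)$ and $g_f\le\lip f$, because $|(f\circ\gamma)'|\le\lip f(\gamma)|\dot\gamma|$ a.e. By Ambrosio and Di Marino \cite[Thm.\ 1.1 and Sec.\ 8]{AD},
\begin{equation}\label{eq:AD}
u\in W^{1,1}(\X)\quad\implies\quad u\in BV(\X)\ \text{ and }\ |Du|\le g_u\mm.
\end{equation}

\subsection{Extension properties}\label{sec:ext}

Fix an open set $\Omega$. We assume $\Omega\ne\X$, since otherwise there is nothing to prove. To treat strong extensions like the others, we equip
\[
BV_s(U)=\{u\in BV(U):|Du|(U\cap\partial\Omega)=0\}
\]
with the $BV$-norm. Note that $BV_s(\Omega)=BV(\Omega)$. From now on $\A$ is one of $BV$, $BV_s$, $W^{1,1}_w$ and $W^{1,1}$. We put $\mu_u=|Du|$ in the first three cases and $\mu_u=g_u\mm$ in the last, so that always
\[
\|u\|_{\A(U)}=\|u\|_{L^1(U)}+\mu_u(U).
\]

\begin{definition}[Extension constants]
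We denote by $c(\A)\in[1,\infty]$ the infimum of the $C\ge1$ such that each $u\in\A(\Omega)$ is the restriction of some $v\in\A(\X)$ with $\|v\|_{\A(\X)}\le C\|u\|_{\A(\Omega)}$. The constants $c(\Per)$ and $c(\Per_s)$ are defined like $c(BV)$ and $c(BV_s)$, with both $u$ and $v$ required to be characteristic functions of Borel sets.
\end{definition}

The properties (s-Per), (s-BV), $(W^{1,1})$ and $(W^{1,1}_w)$ mean, respectively, that $c(\Per_s)$, $c(BV_s)$, $c(W^{1,1})$ and $c(W^{1,1}_w)$ are finite. Since $\|\chi_E\|_{BV(\Omega)}=\mm(E)+P(E,\Omega)$, the first property concerns sets $E\subset\Omega$ of finite measure and finite perimeter. Finite measure is automatic for bounded $\Omega$, so in that case these are exactly the definitions of \cite{CKR}.

We use one family of cut-offs. For $\delta>0$ and $\rho=\sfd(\cdot,\X\setminus\Omega)$, let
\[
\Omega_\delta=\{\rho>\delta\},\qquad N_\delta=\{\rho<\delta/2\},\qquad\eta_\delta=\min\{1,(2\rho/\delta-1)^+\}.
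\]
The open sets $\Omega_\delta$ increase to $\Omega$ as $\delta\downarrow0$. The function $\eta_\delta$ is $(2/\delta)$-Lipschitz, equals $1$ on $\Omega_\delta$, and vanishes on the open neighborhood $N_\delta$ of $\X\setminus\Omega$.

The following calculus rules are well known. We prove them because the Sobolev case is usually stated only on the whole space.

\begin{lemma}\label{lem:rules}
Each of the four classes $\A$ has the following properties.
\begin{itemize}
\item[i)] \emph{Locality.} If $u\in\A(U)$ and $V\subset U$, then $u|_V\in\A(V)$ and $\mu_{u|_V}=\mu_u$ on $V$. A function on $V_1\cup V_2$ that belongs to $\A(V_1)$ and to $\A(V_2)$ belongs to $\A(V_1\cup V_2)$.
\item[ii)] \emph{Sums.} If $\sum_k\|u_k\|_{\A(U)}<\infty$, then $u=\sum_ku_k\in\A(U)$ and $\mu_u\le\sum_k\mu_{u_k}$.
\item[iii)] \emph{Products.} If $u\in\A(\Omega)$ and $\eta\colon\X\to[0,1]$ is $L$-Lipschitz, then $\eta u\in\A(\Omega)$ and $\mu_{\eta u}\le\mu_u+L|u|\mm$.
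\item[iv)] \emph{Comparison.} If $u\in\A(\Omega)$, then $u\in BV(\Omega)$ and $|Du|\le\mu_u$.
\end{itemize}
\end{lemma}

\begin{proof}
For $BV$, item i) holds because $|Du|$ is a measure and $|Du|(V)$ depends only on $u|_V$. On open sets, the inequalities in ii) and iii) follow from \eqref{eq:lsc}, \eqref{eq:approx}, the subadditivity of $\lip$, and $\lip(\eta f)\le\lip f+L|f|$. They pass to Borel sets by outer regularity. Item iv) is trivial. The subspaces $W^{1,1}_w$ and $BV_s$ inherit all four statements.

Let $\A=W^{1,1}$. If $G$ is a weak upper gradient of $u$ in $V\subset U$, $\ppi$ is a test plan on $U$, and $0\le s<t\le1$, then
\begin{equation}\label{eq:sub}
|u(\gamma_t)-u(\gamma_s)|\le\int_s^tG(\gamma_r)|\dot\gamma_r|\,\d r\qquad\text{for $\ppi$-a.e.\ $\gamma$ with }\gamma([s,t])\subset V.
\end{equation}
Indeed, if these curves have positive measure, then conditioning $\ppi$ on them and rescaling $[s,t]$ to $[0,1]$ gives a test plan on $V$.

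i) A curve in $V_1\cup V_2$ splits at finitely many rational times into arcs, each lying in $V_1$ or in $V_2$. By \eqref{eq:sub}, a weak upper gradient in both sets is therefore one in their union. Applied to the sum of the two gradients, extended by zero, this proves the second claim. For the first, clearly $u|_V\in W^{1,1}(V)$ and $g_{u|_V}\le g_u$ on $V$. If $K\subset V$ is closed in $\X$, the function equal to $g_{u|_V}$ on $K$ and to $g_u$ elsewhere is a weak upper gradient in $V$ and in $U\setminus K$, hence in $U$. So $g_u\le g_{u|_V}$ a.e.\ on $K$, and countably many such $K$ cover $V$.

ii) The series converges $\mm$-a.e., hence at both ends of $\ppi$-a.e.\ curve. Thus $\sum_kg_{u_k}$ is a weak upper gradient of $u$.

iii) Write $u_t=u(\gamma_t)$ and $\eta_t=\eta(\gamma_t)$, and let $\ell(\gamma)$ be the length of $\gamma$. By \eqref{eq:sub} and Fubini's theorem, for $\ppi$-a.e.\ $\gamma$ and a.e.\ $t$,
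\[
|\eta_1u_1-\eta_0u_0|\le\eta_1|u_1-u_t|+\eta_0|u_t-u_0|+|\eta_1-\eta_0||u_t|\le\int_\gamma g_u+L\,\ell(\gamma)|u_t|.
\]
For nonconstant $\gamma$, average with respect to $|\dot\gamma_t|\,\d t/\ell(\gamma)$. This shows that $g_u+L|u|$ is a weak upper gradient of $\eta u$.

iv) By iii), and by i) for the cover $\X=\Omega\cup N_\delta$, the zero extension of $\eta_\delta u$ lies in $W^{1,1}(\X)$. It equals $u$ on $\Omega_\delta$, so \eqref{eq:AD} and i) give $|Du|\le g_u\mm$ there. Let $\delta\downarrow0$.
\end{proof}

\section{Relations between BV extension and perimeter extension}

We first prove the criterion, for all four classes at once. We then apply it to sums of characteristic functions.

\subsection{Cut-off argument}

\begin{proposition}[Extension criterion]\label{prop:criterion}
Let $C\ge1$. Suppose that for every $u\in\A(\Omega)$ there are $F_n\in\A(\X)$ such that
\begin{itemize}
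\item[(a)] $F_n\to u$ in $L^1(\Omega)$;
\item[(b)] $\limsup_n\mu_{F_n}(\Omega)\le|Du|(\Omega)$;
\item[(c)] $\limsup_n\|F_n\|_{\A(\X)}\le C\|u\|_{BV(\Omega)}$.
\end{itemize}
Then $c(\A)\le C$.
\end{proposition}

\begin{proof}
Items i)--iv) refer to Lemma \ref{lem:rules}.

\emph{Step 1.} We show that for every $u\in\A(\Omega)$ and $\varepsilon>0$ there is $v\in\A(\X)$ with
\begin{equation}\label{eq:almost}
\|u-v\|_{\A(\Omega)}\le\varepsilon,\qquad\|v\|_{\A(\X)}\le C\|u\|_{\A(\Omega)}+\varepsilon.
\end{equation}
Since $\mu_u$ is a finite measure on $\Omega$, we can fix $\delta$ so that the collar $S=\Omega\setminus\Omega_\delta$ satisfies $2\mu_u(S)<\varepsilon$. By (a), (b), iv) and \eqref{eq:lsc},
\begin{equation}\label{eq:collar}
\limsup_n\mu_{F_n}(S)\le|Du|(\Omega)-\liminf_n|DF_n|(\Omega_\delta)\le|Du|(S)\le\mu_u(S).
\end{equation}
Define
\[
v_n=\eta_\delta u+(1-\eta_\delta)F_n,
\]
where $\eta_\delta u=0$ outside $\Omega$. This function belongs to $\A(\Omega)$ and equals $F_n$ on $N_\delta$, so $v_n\in\A(\X)$ by i). In $\Omega$, the error $u-v_n=(1-\eta_\delta)(u-F_n)$ vanishes on the open set $\Omega_\delta$. Hence i)--iii) give
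\[
\|u-v_n\|_{\A(\Omega)}\le\mu_u(S)+\mu_{F_n}(S)+(1+2/\delta)\|u-F_n\|_{L^1(\Omega)}.
\]
By (a) and \eqref{eq:collar}, it follows that $\limsup_n\|u-v_n\|_{\A(\Omega)}\le2\mu_u(S)<\varepsilon$.

Since $v_n=F_n$ on a neighborhood of $\X\setminus\Omega$, locality also gives
\[
\|v_n\|_{\A(\X)}=\|v_n\|_{\A(\Omega)}+\big(\|F_n\|_{\A(\X)}-\|F_n\|_{\A(\Omega)}\big).
\]
The upper limit of the first term is less than $\|u\|_{\A(\Omega)}+\varepsilon$. By (a), iv) and \eqref{eq:lsc} we have $\liminf_n\|F_n\|_{\A(\Omega)}\ge\|u\|_{BV(\Omega)}$. So by (c), the upper limit of the bracket is at most $(C-1)\|u\|_{BV(\Omega)}\le(C-1)\|u\|_{\A(\Omega)}$. Thus $v=v_n$ satisfies \eqref{eq:almost} for large $n$.

\emph{Step 2.} We remove the error. Let $u_0=u$. For $k\ge1$, apply Step 1 to $u_{k-1}$ and $2^{-k}\varepsilon$ to get $w_k\in\A(\X)$, and put $u_k=u_{k-1}-w_k|_\Omega$. Then $\|u_k\|_{\A(\Omega)}\le2^{-k}\varepsilon$ for $k\ge1$, and
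\[
\sum_{k\ge1}\|w_k\|_{\A(\X)}\le C\|u\|_{\A(\Omega)}+(C+1)\varepsilon.
\]
By ii), the function $w=\sum_kw_k$ lies in $\A(\X)$ and its norm obeys the same bound. On $\Omega$ the sum telescopes to $u$. If $u\ne0$, we take for $\varepsilon$ an arbitrarily small multiple of $\|u\|_{\A(\Omega)}$. If $u=0$, we extend by zero.
\end{proof}

\subsection{Sets and functions}

\begin{proposition}\label{prop:per}
We have $c(\Per_s)=c(BV_s)$ and $c(\Per)=c(BV)$.
\end{proposition}

\begin{proof}
We prove the first identity. For the second, omit the condition on $\partial\Omega$ throughout.

Let $C>c(BV_s)$ and $\chi_E\in BV(\Omega)$. Take an extension $v\in BV_s(\X)$ with $\|v\|_{BV(\X)}\le C\|\chi_E\|_{BV(\Omega)}$. By \eqref{eq:layer}, the $t\in(0,1)$ with $\|\chi_{\{v>t\}}\|_{BV(\X)}\le\|v\|_{BV(\X)}$ form a set of positive measure. By \eqref{eq:coarea}, $P(\{v>t\},\partial\Omega)=0$ for a.e.\ $t$. For a $t$ with both properties, $\{v>t\}$ is the required extension of $E$. Hence $c(\Per_s)\le C$.

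Conversely, let $C>c(\Per_s)$ and $u\in BV(\Omega)$. It suffices to find $F_n\in BV_s(\X)$ with
\begin{equation}\label{eq:sums}
F_n\to u\text{ in }L^1(\Omega),\qquad\|F_n\|_{BV(\Omega)}\le\|u\|_{BV(\Omega)},\qquad\|F_n\|_{BV(\X)}\le C\|u\|_{BV(\Omega)}.
\end{equation}
Indeed, these imply (a)--(c), and Proposition \ref{prop:criterion} then gives $c(BV_s)\le C$. By \eqref{eq:layer} we may treat $u^+$ and $u^-$ separately and subtract, so assume $u\ge0$.

Fix $n$. For each $j\ge1$ choose $t_j\in(\frac jn,\frac{j+1}n)$ with
\[
\frac1n\|\chi_{\{u>t_j\}}\|_{BV(\Omega)}\le\int_{j/n}^{(j+1)/n}\|\chi_{\{u>t\}}\|_{BV(\Omega)}\,\d t.
\]
Let $\chi_{E_j}\in BV_s(\X)$ extend $\chi_{\{u>t_j\}}$ with constant $C$, and put $F_n=\frac1n\sum_{j\ge1}\chi_{E_j}$. By \eqref{eq:layer} and Lemma \ref{lem:rules} ii), $F_n$ lies in $BV_s(\X)$ and satisfies both inequalities in \eqref{eq:sums}. If exactly $k$ of the levels $t_j$ lie strictly below $u(x)$, then $k/n\le u(x)\le(k+2)/n$. Hence $0\le u-F_n\le\min\{u,2/n\}$ a.e.\ in $\Omega$, and $F_n\to u$ in $L^1(\Omega)$ by dominated convergence.
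\end{proof}

\section{Relations between Sobolev extension and strong BV extension}

In the remaining implications, the functions $F_n$ come from the definition of the total variation. In the first proposition we extend and then approximate. In the second we approximate and then extend.

\begin{proposition}\label{prop:toSobolev}
We have $c(W^{1,1})\le c(BV_s)$.
\end{proposition}

\begin{proof}
Let $C>c(BV_s)$ and $u\in W^{1,1}(\Omega)\subset BV(\Omega)$. Take an extension $v\in BV_s(\X)$ with $\|v\|_{BV(\X)}\le C\|u\|_{BV(\Omega)}$, and let $F_n$ approximate $v$ on $\X$ as in \eqref{eq:approx}. Then $F_n\in W^{1,1}(\X)$ and $g_{F_n}\le\lip F_n$, so (a) and (c) of Proposition \ref{prop:criterion} hold for $\A=W^{1,1}$. So does (b), because $|Dv|(\partial\Omega)=0$ gives
\[
\limsup_n\int_\Omega\lip F_n\,\d\mm\le|Dv|(\X)-\liminf_n\int_{\X\setminus\overline\Omega}\lip F_n\,\d\mm\le|Dv|(\overline\Omega)=|Du|(\Omega).\qedhere
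\]
\end{proof}

\begin{proposition}\label{prop:fromSobolev}
We have $c(W^{1,1}_w)\le c(W^{1,1})$. If $\mm(\partial\Omega)=0$, then also $c(BV_s)\le c(W^{1,1}_w)$.
\end{proposition}

\begin{proof}
Let $(\A,\B)$ be $(W^{1,1}_w,W^{1,1})$ for the first claim and $(BV_s,W^{1,1}_w)$ for the second. Then $\B(\X)\subset\A(\X)$ and $\|\cdot\|_{\A(\X)}\le\|\cdot\|_{\B(\X)}$. This follows from \eqref{eq:AD} in the first case and from $\mm(\partial\Omega)=0$ in the second.

Let $C>c(\B)$ and $u\in\A(\Omega)$, and let $f_n$ approximate $u$ on $\Omega$ as in \eqref{eq:approx}. Since $|Df_n|\le g_{f_n}\mm\le(\lip f_n)\mm$, each $f_n$ lies in $\B(\Omega)$ and has an extension $F_n\in\B(\X)$ with
\[
\|F_n\|_{\A(\X)}\le\|F_n\|_{\B(\X)}\le C\int_\Omega(|f_n|+\lip f_n)\,\d\mm\longrightarrow C\|u\|_{BV(\Omega)}.
\]
This is (c) of Proposition \ref{prop:criterion} for $\A$. Conditions (a) and (b) follow from \eqref{eq:approx}, since $F_n=f_n$ on $\Omega$ and $|DF_n|(\Omega)\le\int_\Omega\lip f_n\,\d\mm$.
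\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:zero} and \ref{thm:general}]
By Propositions \ref{prop:per}, \ref{prop:toSobolev} and \ref{prop:fromSobolev},
\[
c(\Per_s)=c(BV_s)\ge c(W^{1,1})\ge c(W^{1,1}_w),
\]
with equality throughout if $\mm(\partial\Omega)=0$.
\end{proof}

\begin{remark}
The identity $c(\Per)=c(BV)$ also reproves \cite[Thm.\ 1.3]{CKR}. Our cut-off needs $\Omega$ to be open, so we do not recover the version of that result for Borel sets, and we have not treated its homogeneous variant \cite[Thm.\ 1.2]{CKR}. Our constants are infima: in passing from sets to functions we obtain every constant larger than the given one, whereas \cite[Sec.\ 3]{CKR} keeps the given constant itself.
\end{remark}

\end{document}
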